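\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\vx}{\vec{\mathbf{x}}}
\newcommand{\vy}{\vec{\mathbf{y}}}
\newcommand{\vz}{\vec{\mathbf{z}}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\twoup}[2]{2^{\uparrow #1}(#2)}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\SFk}{\mathrm{SF}_{\partial \leq k}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Ntime}{\mathrm{NTIME}}
\newcommand{\NEXPTIME}{\textsc{NExpTime}}

\begin{document}
\title{A Short Proof of the Complexity Hierarchy\\ in the Separated Fragment}
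\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the separated fragment (SF) of first-order logic, no atom contains both a universal variable and a non-leading existential one.
Voigt proved that satisfiability of SF sentences of degree at most $k$ is $k$-\NEXPTIME-complete, where the degree counts the existential quantifier blocks that are linked through atoms.
We give a short, self-contained proof of this theorem.
The lower bound needs no counters, no equality, and no axioms for auxiliary predicates.
It rests on one sentence of degree $k$ that implies the existence of successors in every structure, and whose auxiliary predicates can be read as the bits of numbers up to a $k$-fold exponential.
The upper bound follows by replacing the moves of a winning strategy with representatives.
The proof also raises the height of the tower in Voigt's time lower bound for full SF from $\Omega(\sqrt{N/\log N})$ to $\Omega(N/\log N)$ for inputs of length $N$, which is the correct order.
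\end{abstract}

\section{Introduction}

Sturm, Voigt, and Weidenbach \cite{SVW16} introduced the separated fragment (SF) as a decidable common extension of the Bernays--Sch\"onfinkel--Ramsey fragment (BSR) and the relational monadic fragment without equality.
Voigt \cite{Voigt17} then found the parameter that governs its complexity, the \emph{degree of interaction of existential variables}.
His main result is that satisfiability for the class $\SFk$ of sentences of degree at most $k$ is $k$-\NEXPTIME-complete.

Both halves of his proof take considerable work.
The upper bound passes through a translation into BSR, with repeated normal form conversions.
For the lower bound, nineteen sentences axiomatize a hierarchy of binary counters, and an induction over six properties shows that every model contains the intended counters.
Eighteen more sentences describe a tiled torus, and a further twenty-two remove equality.

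We avoid the counters altogether.
A computation can be described by an $\exists^*\forall^*$ sentence together with the \emph{seriality axiom} $\forall p\, \exists p'.\, S(p,p')$, and only this axiom violates separateness.
We replace it with a game.
The existential player names a successor $y$ of $p$.
The universal player answers with an element $x$ and claims that it is a copy of $y$.
The existential player wins if $S(p,x)$ holds or if she refutes the claim.
To refute it, she names a bit position in which $x$ and $y$ differ.
Her opponent has to copy that position in turn, and so on, with numbers that get exponentially smaller in each round.
An honest copy can never be refuted, however the bit predicates are interpreted.
Hence the game implies seriality in \emph{every} structure, and the bit predicates need no axioms.
We have to interpret them in just one model, and there we may use ordinary binary notation.

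Several ingredients come from earlier work.
The rewriting of $\exists y.\, \theta(y)$ into $\exists y \forall x.\, (x \text{ resembles } y) \rightarrow \theta(x)$, with resemblance tested by unary predicates, appears in \cite[Proposition~4]{Voigt17}. It is the case $k = 1$ of our game.
The counter construction in that paper compares bit strings recursively, a technique that goes back to Stockmeyer \cite{Stockmeyer74}; see also \cite{DGKS07}.
Voigt asserts this comparison positively, and so he needs axioms that make it imply identity.
Our change is to use it \emph{only as a premise}, where its reflexivity is enough.
As we recall it, Voigt's dissertation \cite{Voigt19} extends the rewriting to domains of $k$-fold exponential size, again with an axiomatized substitute for equality; we have not been able to compare the details.
Passing from two numbers to a position where they differ is familiar from \cite{CV86}, and our description of computations follows the tradition of B\"uchi \cite{Buchi62}.
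Our upper bound is a streamlined form of the nested \emph{fingerprints} and representatives of \cite{SVW16}.
We apply them to atoms instead of normal forms, and to each group of interacting variables separately.
A related argument with strategies, for a different notion of degree, is given in \cite{Voigt17b}.

The paper thus contains two independent arguments:
\begin{enumerate}[label=(\roman*)]
\item a direct proof of the $k$-fold exponential model property of $\SFk$ (Section~\ref{sec:upper}, Theorem~\ref{thm:small});
\item a reduction from Turing machines that yields $k$-\NEXPTIME-hardness and both explicit time bounds of \cite{Voigt17}, the second in a stronger form (Section~\ref{sec:lower}, Theorem~\ref{thm:lower}).
\end{enumerate}
We use no previous result about SF.
The results of \cite{Voigt17} on the length of equivalent BSR sentences are a separate matter, and we do not revisit them.

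\section{Preliminaries}\label{sec:prelim}

Formulas may contain equality and constant symbols, but no other function symbols.
The length $\len(\varphi)$ is measured over a fixed finite alphabet, with the indices of symbols written in binary.
The domain of a structure $\cA$ is $\fU_\cA$, and $\Sat(X)$ is the set of satisfiable sentences in a class $X$.
Logarithms are binary, and the least significant bit of a number has position $0$.

Put $\twoup{0}{m} := m$ and $\twoup{(k+1)}{m} := 2^{\twoup{k}{m}}$.
For positive integers $k, m, r$ we have
\begin{equation}\label{eq:power}
	\bigl(\twoup{k}{m}\bigr)^r \leq \twoup{k}{rm} ~.
\end{equation}
This is an equality for $k = 1$, and the induction step follows from $ru \leq u^r$ for $u \geq 2$.

$\Ntime(T)$ consists of the languages accepted by nondeterministic multi-tape machines whose computations all halt within $\cO(T(n))$ steps.
The class $k$-\NEXPTIME\ is $\bigcup_{e \geq 1} \Ntime(\twoup{k}{n^e})$, and hardness refers to polynomial-time many-one reductions.
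We use the textbook fact that, for $T(n) \geq n$, one tape suffices at the price of $\cO(T(n)^2)$ steps.
For the explicit time bounds we also need the nondeterministic time hierarchy theorem.

\begin{proposition}[\cite{SFM78, Zak83}]\label{prop:hierarchy}
If $T_1$ and $T_2$ are time constructible and $T_1(n+1) \in o(T_2(n))$, then some language lies in $\Ntime(T_2)$ but not in $\Ntime(T_1)$.
\end{proposition}

\section{The separated fragment}\label{sec:SF}

Two disjoint sets of variables are \emph{separated} in a formula if no atom contains a variable from each of them.

\begin{definition}[\cite{SVW16, Voigt17}]\label{def:SF}
Let
\[ \varphi = \exists \vz\, \forall \vx_1 \exists \vy_1 \ldots \forall \vx_n \exists \vy_n.\, \psi \]
be a sentence with quantifier-free $\psi$, where $\vz$ and $\vy_n$ may be empty.
It belongs to SF if $\vx := \bigcup_i \vx_i$ and $\vy := \bigcup_i \vy_i$ are separated.
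Its \emph{degree} $\partial_\varphi$ is the least $k \geq 1$ such that $\vy$ has a partition into pairwise separated parts, each of which meets at most $k$ of the blocks $\vy_1, \ldots, \vy_n$.
Sentences without universal quantifiers have degree $0$.
We write $\SFk$ for the class of SF sentences of degree at most $k$.
\end{definition}

The degree is computable in polynomial time, since the finest admissible partition consists of the connected components of the co-occurrence graph on $\vy$.
Degree $0$ gives an NP-complete problem: it contains propositional satisfiability, and it suffices to guess which terms are equal and which atoms are true.
The other levels are covered by the following theorem, which we obtain by combining Theorems~\ref{thm:small} and~\ref{thm:lower}.

\begin{theorem}[Voigt \cite{Voigt17}]\label{thm:main}
For every $k \geq 1$, $\Sat(\SFk)$ is $k$-\NEXPTIME-complete, with or without equality.
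In particular, $\Sat(\SF)$ is decidable but not elementary.
\end{theorem}

\section{Small models for sentences of bounded degree}\label{sec:upper}

The next lemma says that a tuple which is revealed one component at a time can be replaced, on the fly, with one of a few representatives of the same color.

\begin{lemma}\label{lem:rep}
Let $A = A_1 \times \ldots \times A_d$ be a product of nonempty sets, and let $\gamma$ be a map on $A$ that takes at most $q$ values.
There is a map $h : A \to A$ such that
\begin{enumerate}[label=(\alph*)]
\item $\gamma(h(s)) = \gamma(s)$ for all $s \in A$,
\item for each $i$, the $i$-th component of $h(s)$ depends only on the first $i$ components of $s$, and
\item $h$ takes at most $\prod_{i=0}^{d-1} \twoup{i}{q}$ values.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d = 0$ being trivial.
For $s \in A_1 \times \ldots \times A_{d-1}$ put $\gamma'(s) := \{ \gamma(s,b) \mid b \in A_d \}$.
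This map takes at most $2^q$ values. Let $h'$ be the map that the induction hypothesis provides for it.
For every $s$ and every $g \in \gamma'(s)$ fix an element $r(s,g) \in A_d$ with $\gamma(s, r(s,g)) = g$, and define
\[ h(s,b) := \bigl( h'(s),\; r(h'(s), \gamma(s,b)) \bigr) ~. \]
This is well defined because $\gamma(s,b) \in \gamma'(s) = \gamma'(h'(s))$.
Properties (a) and (b) hold by construction.
Since $h(s,b)$ is determined by $\gamma(s,b)$ and $h'(s)$, the map $h$ takes at most $q \cdot \prod_{i=0}^{d-2} \twoup{i}{2^q}$ values, which is (c).
\end{proof}

\begin{theorem}\label{thm:small}
Let $k \geq 1$.
A satisfiable sentence $\varphi \in \SFk$ with $a$ distinct atoms has a model with at most $\len(\varphi) \cdot \bigl(\twoup{k}{a}\bigr)^k$ elements.
Consequently, $\Sat(\SFk)$ lies in $k$-\NEXPTIME.
\end{theorem}
\begin{proof}
Write $\varphi$ as in Definition~\ref{def:SF} and let $\cA \models \varphi$.
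Fix witnesses for $\vz$ and a winning strategy for the existential player, that is, Skolem functions.
The strategy maps each assignment of $\vx$ to an assignment of $\vy$ so that $\psi$ becomes true and the values of $\vy_i$ depend only on those of $\vx_1, \ldots, \vx_i$.

Fix a partition of $\vy$ that witnesses $\partial_\varphi \leq k$, and consider one part $Y$.
Let $Y_1, \ldots, Y_d$, with $d \leq k$, be its nonempty intersections with the blocks, in the order of the prefix.
An atom that contains a variable from $Y$ has all its variables in $Y \cup \vz$.
We can therefore color each assignment of $Y$, viewed as an element of $\fU_\cA^{Y_1} \times \ldots \times \fU_\cA^{Y_d}$, by the set of these atoms that it makes true.
There are at most $2^a$ colors. Let $h_Y$ be the map given by Lemma~\ref{lem:rep}.

Now modify the strategy: on each part $Y$, play $h_Y(s)$ where the old strategy plays $s$.
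By (b) this is again a strategy.
By (a) no atom changes its truth value, so the strategy is still winning.
By (c) each variable in $\vy$ now takes at most $\prod_{i=1}^{k} \twoup{i}{a} \leq \bigl(\twoup{k}{a}\bigr)^k$ values.
Collect these values together with the values of $\vz$ and of the constants, or take any one element if there are none.
The new strategy never leaves this set, so the substructure induced by it satisfies $\varphi$. Its size is as claimed.

Let $N := \len(\varphi)$.
The size bound is at most $\bigl(\twoup{k}{N}\bigr)^{k+1}$, and $\varphi$ has at most $N$ variables and arities at most $N$.
Guessing a structure of this size and evaluating $\varphi$ by exhaustive search therefore takes time $\bigl(\twoup{k}{N}\bigr)^{\cO(kN)}$.
By~\eqref{eq:power}, this is at most $\twoup{k}{\cO(kN^2)}$.
\end{proof}

\section{Lower bounds for SF-satisfiability}\label{sec:lower}

All lower bounds come from one reduction, which we construct in Sections~\ref{sec:successors} and~\ref{sec:computation}.

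\begin{lemma}\label{lem:reduction}
Let $M$ be a nondeterministic one-tape machine of the form fixed in Section~\ref{sec:computation}.
Given integers $k, m \geq 1$ and a nonempty input $w$, put $\nu := k + m + |w|$ and $t := \twoup{k}{m}$.
In time polynomial in $\nu$ one can compute an SF sentence $\varphi$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\varphi$ has degree $k$, contains neither equality nor constants, and has only unary and binary predicate symbols.
\item $\len(\varphi) \leq \lambda \nu \log \nu$ for an absolute constant $\lambda$, once $\nu$ is large enough in terms of $M$.
\item If $|w| \leq t-3$ and all computations of $M$ on $w$ halt within $t-3$ steps, then $\varphi$ is satisfiable if and only if $M$ accepts $w$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:lower}
For every $k \geq 1$, $\Sat(\SFk)$ is $k$-\NEXPTIME-hard.
Moreover, there is a constant $c > 0$, independent of $k$, such that
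\[ \Sat(\SFk) \notin \Ntime\bigl( \twoup{k}{\lfloor cN/\log N \rfloor} \bigr)
\quad\text{and}\quad
\Sat(\SF) \notin \Ntime\bigl( \twoup{\lfloor cN/\log N \rfloor}{2} \bigr) ~, \]
where $N$ is the input length.
All three statements hold for sentences without equality.
\end{theorem}
\begin{proof}
Throughout, $n = |w|$ is sufficiently large; the finitely many other inputs are handled by a table.
A language in $\Ntime(\twoup{k}{n^e})$ has a one-tape machine that halts within $\cO\bigl((\twoup{k}{n^e})^2\bigr)$ steps.
By~\eqref{eq:power}, this is at most $\twoup{k}{3n^e} - 3$.
Lemma~\ref{lem:reduction} with $m := 3n^e$ proves hardness.

For the two time bounds, let $F(n) := \twoup{k}{n}$ and $F(n) := \twoup{n}{2}$, respectively.
By Proposition~\ref{prop:hierarchy} there is a language $L$ in $\Ntime(F(n))$ but not in $\Ntime(F(\lfloor n/2 \rfloor))$.
It has a one-tape machine that halts within $\cO(F(n)^2) \leq F(3n) - 3$ steps.
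Apply Lemma~\ref{lem:reduction} with the parameters $(k, 3n)$ and $(3n, 2)$, respectively.
In both cases $t = F(3n)$ and $\nu \leq 5n$.
So $L$ reduces in polynomial time to sentences of length $N \leq \lambda' n \log n$, for an absolute constant $\lambda' \geq 1$.
As $N / \log N$ is eventually increasing, we get $N / \log N \leq \lambda' n$.
With $c := 1/(2\lambda')$, a satisfiability test that runs in time $\cO(F(\lfloor cN/\log N \rfloor))$ would place $L$ in $\Ntime(F(\lfloor n/2 \rfloor))$, a contradiction.
\end{proof}

The first time bound is that of \cite[Theorem~21]{Voigt17}.
The second has a tower of height $\Omega(N/\log N)$ in place of $\Omega(\sqrt{N/\log N})$, and this order is optimal.
Indeed, a sentence of length $N$ has $\cO(N/\log N)$ distinct variables, so its degree is at most some $K \in \Theta(N/\log N)$.
The procedure of Theorem~\ref{thm:small} then runs in time $\twoup{K}{\cO(N^3)}$, which is at most $\twoup{2K}{2}$ for large $N$.

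\subsection{Enforcing successors}\label{sec:successors}

Let $S$ and $E_1, \ldots, E_{k-1}$ be binary predicate symbols, and let $P_0, \ldots, P_{m-1}$ be unary ones. Define
\begin{align*}
	\mu &:= \bigwedge_{i=0}^{m-1} \bigl( P_i(y_1) \leftrightarrow P_i(x_1) \bigr) \;\wedge\; \bigwedge_{\ell=1}^{k-1} \bigl( E_\ell(y_\ell, y_{\ell+1}) \leftrightarrow E_\ell(x_\ell, x_{\ell+1}) \bigr) ~, \\
	\sigma &:= \forall p\; \exists y_k \forall x_k \ldots \exists y_1 \forall x_1.\; \mu \rightarrow S(p, x_k) ~.
\end{align*}
We call $S$ \emph{serial} in a structure if $\forall p\, \exists p'.\, S(p,p')$ holds there.

\begin{lemma}\label{lem:serial}
\begin{enumerate}[label=(\alph*)]
\item $S$ is serial in every model of $\sigma$.
\item Let $t = \twoup{k}{m}$. For every serial relation $S$ on $\{0, \ldots, t-1\}$, the symbols $P_i$ and $E_\ell$ can be interpreted so that $\sigma$ holds.
\end{enumerate}
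\end{lemma}
\begin{proof}
We use the names of the variables also for their values.

(a) Given $p$, let the universal player answer each move $y_\ell$ of a winning strategy with $x_\ell := y_\ell$.
Then $\mu$ is true, and hence so is $S(p, x_k)$.

(b) Put $t_\ell := \twoup{\ell}{m}$.
Let $P_i(v)$ hold if $v$ has bit $1$ in position $i$, and let $E_\ell(u,v)$ hold if $v$ has bit $1$ in position $u \bmod t_\ell$.
Given $p$, the existential player chooses $y_k$ with $S(p, y_k)$.
For $\ell = k-1, \ldots, 1$, she takes for $y_\ell$ the least position below $t_\ell$ in which $y_{\ell+1}$ and $x_{\ell+1}$ differ, or $0$ if there is none.

Suppose that $\mu$ is true at the end of the play. We show by induction on $\ell = 1, \ldots, k$ that
\[ x_\ell \equiv y_\ell \pmod{t_\ell} ~. \]
The conjuncts with the $P_i$ say that $x_1$ and $y_1$ have the same $m$ lowest bits, which is the claim for $\ell = 1$.
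If the claim holds for some $\ell < k$, then $x_\ell \bmod t_\ell = y_\ell$.
So the conjunct with $E_\ell$ says that $x_{\ell+1}$ and $y_{\ell+1}$ agree in position $y_\ell$.
By the choice of $y_\ell$, they agree in all positions below $t_\ell$, and are therefore congruent modulo $2^{t_\ell} = t_{\ell+1}$.

Both $x_k$ and $y_k$ are smaller than $t_k = t$. Hence $x_k = y_k$, and $S(p, x_k)$ holds.
\end{proof}

\subsection{Formalizing a computation}\label{sec:computation}

We make the usual assumptions on $M$, which cost at most a constant factor in time.
The tape has cells $0, 1, 2, \ldots$, and cell $0$ holds a marker $\#$ and is never visited.
The input $w$ occupies the cells $1, \ldots, n$ and is followed by blanks $\Box$. The head starts on cell $1$.
In each step $M$ applies one of two transition functions, numbered $0$ and $1$.
It halts by entering an accepting or a rejecting state, and a halting configuration counts as its own successor.

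A configuration is a sequence $\kappa(0), \kappa(1), \ldots$ over the finite set $\Delta$ of tape symbols and state--symbol pairs, where the unique pair marks the head.
Every infinite sequence $b_0, b_1, \ldots$ of choices determines a computation $\kappa_0, \kappa_1, \ldots$, and the initial configuration $\kappa_0$ depends only on $w$.
Since steps are local, there are functions $f_0, f_1 : \Delta^3 \to \Delta$, depending only on $M$, with
\begin{equation}\label{eq:step}
	\kappa_{j+1}(i+1) = f_{b_j}\bigl( \kappa_j(i), \kappa_j(i+1), \kappa_j(i+2) \bigr) \qquad \text{for all } i, j \geq 0 ~.
\end{equation}

We read $C_D(p,s)$, for $D \in \Delta$, as ``cell $p$ holds $D$ at step $s$'', and $G_b(s)$ as ``the choice at step $s$ is $b$''.
Let $\eta := \exists z_0 \ldots z_{n+1}\, \forall p\, p' p'' s\, s'.\; \eta_1 \wedge \ldots \wedge \eta_5$, where
\begin{align*}
	\eta_1 &:= \bigwedge_{i=0}^{n} S(z_i, z_{i+1}) \;\wedge\; \bigwedge_{i=0}^{n+1} C_{\kappa_0(i)}(z_i, z_0) ~, \\
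	\eta_2 &:= C_{\#}(z_0, s) \;\wedge\; \bigl( C_\Box(p, z_0) \wedge S(p,p') \rightarrow C_\Box(p', z_0) \bigr) ~, \\
	\eta_3 &:= G_0(s) \vee G_1(s) ~, \\
	\eta_4 &:= \bigwedge_{\substack{b \in \{0,1\} \\ D, D', D'' \in \Delta}} \Bigl( S(p,p') \wedge S(p',p'') \wedge S(s,s') \wedge G_b(s) \\[-2ex]
		&\hspace{17ex} \wedge C_D(p,s) \wedge C_{D'}(p',s) \wedge C_{D''}(p'',s) \;\rightarrow\; C_{f_b(D,D',D'')}(p',s') \Bigr) ~, \\
	\eta_5 &:= \bigwedge_{D \text{ contains a rejecting state}} \neg C_D(p,s) ~.
\end{align*}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We take the following prenex form of $\eta \wedge \sigma$:
\[ \varphi := \exists z_0 \ldots z_{n+1}\, \forall p\, p' p'' s\, s'\; \exists y_k \forall x_k \ldots \exists y_1 \forall x_1.\; \eta_1 \wedge \ldots \wedge \eta_5 \wedge \bigl( \mu \rightarrow S(p, x_k) \bigr) ~. \]
The non-leading existential variables $y_1, \ldots, y_k$ occur only in the atoms $P_i(y_1)$ and $E_\ell(y_\ell, y_{\ell+1})$.
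These atoms contain no universal variable, and they link all $k$ blocks. This gives~(i).
Apart from a portion that depends only on $M$, the sentence has $\cO(\nu)$ atoms and quantifiers, each of length $\cO(\log \nu)$. This gives~(ii) and the time bound.
Passing to negation normal form, as \cite{Voigt17} requires, affects the length only by a constant factor.
It remains to prove~(iii).

\smallskip
\emph{Suppose that $\varphi$ has a model.}
By $\eta_1$ and Lemma~\ref{lem:serial}(a), the witnesses for $z_0, \ldots, z_{n+1}$ extend to an infinite $S$-path $\fa_0, \fa_1, \ldots$, whose elements need not be distinct.
By $\eta_3$ we can choose $b_j$ with $G_{b_j}(\fa_j)$ for every $j$.
Let $\kappa_0, \kappa_1, \ldots$ be the computation with these choices.
We claim that $C_{\kappa_j(i)}(\fa_i, \fa_j)$ holds for all $i$ and $j$.
For $j = 0$ this follows from $\eta_1$ and the second half of $\eta_2$, as $\kappa_0(i) = \Box$ for $i > n$.
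The step from $j$ to $j+1$ follows from the first half of $\eta_2$ for cell $0$, and from $\eta_4$ and~\eqref{eq:step} for all other cells.
By $\eta_5$ the computation never rejects. Since it halts, it accepts.

\smallskip
\emph{Suppose that $M$ accepts $w$}, by a computation $\kappa_0, \kappa_1, \ldots$ with choices $b_0, b_1, \ldots$.
Put $\pi(i) := \min(i, t-1)$.
The computation is stationary from step $t-3$ on, and the cells from $t-1$ on are always blank. Hence
\begin{equation}\label{eq:fold}
	\kappa_j(i) = \kappa_{\pi(j)}(\pi(i)) \qquad \text{for all } i, j \geq 0 ~.
\end{equation}
On the domain $\{0, \ldots, t-1\}$ take $z_i := i$, and let
\[ S(i,i') \iff i' = \pi(i+1) ~, \qquad C_D(i,j) \iff \kappa_j(i) = D ~, \qquad G_b(j) \iff b_j = b ~. \]
The formulas $\eta_1$, $\eta_2$, $\eta_3$, and $\eta_5$ hold by definition.
If the premises of a conjunct of $\eta_4$ hold with $p = i$ and $s = j$, then $p' = \pi(i+1)$, $p'' = \pi(i+2)$, $s' = \pi(j+1)$, and $b = b_j$.
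By~\eqref{eq:fold} we have $(D, D', D'') = (\kappa_j(i), \kappa_j(i+1), \kappa_j(i+2))$.
Then \eqref{eq:step} and~\eqref{eq:fold} give $f_b(D,D',D'') = \kappa_{j+1}(i+1) = \kappa_{s'}(p')$, which is the conclusion.
So $\eta$ holds.
Since $S$ is serial, Lemma~\ref{lem:serial}(b) expands this structure to a model of $\eta \wedge \sigma$.
\end{proof}

\section{Conclusion}

The two bounds have the same source.
Each additional block of interacting existential variables lets the existential player exchange an object for a set of objects.
In Lemma~\ref{lem:rep} this is the set of colors still within reach, and in Lemma~\ref{lem:serial} it is the set of positions at which a number has bit $1$.
The lower bound is short because it never has to determine what an arbitrary model looks like.
It only needs every model to contain an infinite $S$-path, possibly with repetitions, and one standard model to be large enough for an accepting computation.

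\end{document}
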